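\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\D}[1]{\,\mathrm{d}#1}
\DeclareMathOperator{\artanh}{artanh}

\title{Privately Answering Counting Queries with the Optimal Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the least expected $\ell_\infty$-error with which $k$ counting queries can be answered under $(\eps,\delta)$-differential privacy, up to a factor $1+o(1)$ as $k\to\infty$, uniformly over $0<\eps\le1$ and $0\le\delta\le1/4$. Previous bounds were tight up to constant factors. Let $\sigma$ be the standard deviation that the Gaussian mechanism needs for a single query. The optimal error is
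\[
(1+o(1))\,\frac k\eps\,\rho\!\left(\frac{\eps^2\sigma^2}{2k}\right)
\]
for an explicit function $\rho$. When $\log(2+\eps/\delta)=o(k)$ this is $(\pi+o(1))\sigma\sqrt k$, and it can be achieved with probability one. The function $\rho$ has a threshold: approximate privacy stops improving on pure privacy, to leading order, at $\delta=\eps(\sqrt e/2)^{k}$. The lower bounds hold for all mechanisms, and the upper bounds hold for adaptively chosen queries. We also obtain error $O(\sqrt{k\log(1/\delta)}/\eps)$ with probability one for every $\delta\in[e^{-k},1/2]$, which answers a question of Ghazi, Kumar and Manurangsi.
\end{abstract}

\section{Introduction}

Suppose we wish to publish the answers to $k$ counting queries, each of which changes by at most $1$ when one individual's data changes. Write $d\in\R^k$ for the true answers. A mechanism $\M$ is \emph{$(\eps,\delta)$-differentially private} \cite{DMNS06,DKMMN06} if, whenever $\norm{d-d'}_\infty\le1$ and $B\subseteq\R^k$ is measurable,
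\[
\Pr[\M(d)\in B]\le e^\eps\Pr[\M(d')\in B]+\delta .
\]
We study the largest error among the $k$ answers. Taking infima over all such mechanisms, define
\[
E^*(k,\eps,\delta)=\inf_\M\sup_d\ex\norm{\M(d)-d}_\infty,\qquad
R^*(k,\eps,\delta)=\inf_\M\sup_d\operatorname{ess\,sup}\norm{\M(d)-d}_\infty .
\]
Thus $E^*$ is the best expected error, and $R^*\ge E^*$ is the best error that can be guaranteed with probability one.

Let $\sigma=\sigma(\eps,\delta)$ be the least standard deviation for which adding Gaussian noise to one query is $(\eps,\delta)$-private, with $\sigma(\eps,0)=\infty$. For $k$ queries the Gaussian mechanism has expected error about $\sqrt{2\log k}\cdot\sigma\sqrt k$. A sequence of papers removed the factor $\sqrt{\log k}$. With $U=\sqrt{k\log(1/\delta)}/\eps$ and $\eps\le1$, their results are as follows.
\begin{itemize}
\item Steinke and Ullman \cite{SU16} proved $E^*=O(U\sqrt{\log\log k})$, and a lower bound $\Omega(U)$ for $\delta$ between exponentially and polynomially small. For $\delta=0$ they obtained error $O(k/\eps)$, matching the lower bound of \cite{HT10}.
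\item Ganesh and Zhao \cite{GZ20} improved the upper bound to $O(U\sqrt{\log\log\log k})$ using Generalized Gaussian noise.
\item Dagan and Kur \cite{DK22} proved $R^*=O(U)$, even for adaptive queries, provided $\log(1/\delta)\le k/(\log^2k\,(\log\log k)^4)$. They add independent bounded noise, and they showed that unimodal noise of this kind cannot achieve $O(U)$ once $\log(1/\delta)$ is much larger than $k/\log^2k$.
\item Ghazi, Kumar and Manurangsi \cite{GKM21} proved $E^*=O(U)$ for all $\delta\le1/2$, for non-adaptive queries. They asked whether this error can be guaranteed with probability one for all $\delta$.
\end{itemize}
These results leave a constant factor undetermined in $E^*$, and leave the order of $R^*$ open for very small $\delta$. In this paper we find the leading term of $E^*$ and the order of $R^*$.

\subsection{Our Results and Techniques}

All logarithms are natural. For $|u|\le1$, $\Lambda>0$ and $\alpha>0$, let
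\[
h(u)=\tfrac{1+u}2\log(1+u)+\tfrac{1-u}2\log(1-u),\quad
J(\Lambda)=\int_0^1\frac{\mathrm du}{\Lambda+h(u)},\quad
\rho(\alpha)=\inf_{\Lambda>0}(\Lambda+\alpha)J(\Lambda),
\]
and put $\rho(\infty)=1$. We will see that $\rho(\alpha)\le\min\{1,\pi\sqrt{2\alpha}\}$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\eps_0>0$ there is $\delta_0>0$, with $\delta_0=1/4$ for $\eps_0=1$, such that as $k\to\infty$,
\[
E^*(k,\eps,\delta)=(1+o(1))\,\frac k\eps\,\rho\!\left(\frac{\eps^2\sigma^2}{2k}\right)
\]
uniformly over $\eps\in(0,\eps_0]$ and $\delta\in[0,\delta_0]$. In particular:
\begin{enumerate}
\item If $\log(2+\eps/\delta)=o(k)$, then $E^*=(\pi+o(1))\sigma\sqrt k$. If also $\eps/\delta\to\infty$, this equals $(\pi+o(1))\sqrt{2k\log(\eps/\delta)}/\eps$.
\item If $\frac1k\log(\eps/\delta)\to\alpha\in(0,\infty]$, then $E^*=(\rho(\alpha)+o(1))k/\eps$. Here $\rho(\alpha)=1$ if and only if $\alpha\ge\log2-\frac12$.
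\end{enumerate}
\end{theorem}

So for fixed $\eps$ and $\delta$, the factor $\sqrt{2\log k}$ of the Gaussian mechanism can be replaced by $\pi$, and by nothing smaller. At the other end of the range, allowing $\delta\le\eps(\sqrt e/2)^k$ gains nothing to leading order over $\delta=0$, while any larger base of the exponential gains a constant factor.

The lower bound is not tied to mechanisms that see only $d$. It holds for arbitrary mechanisms that estimate the column sums of a database in $\{0,1\}^{n\times k}$ for arbitrarily large $n$, which is the formulation in \cite{SU20}. Our upper bounds draw a noise vector $X$ in advance and add $X_i$ to the $i$th answer. They remain private when each query is chosen after seeing the earlier answers.

Outside the case where $\eps/\delta$ stays bounded, the upper bound comes from a statement that holds for every $k$. Throughout the paper,
\begin{equation}\label{eq:L}
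L=\log\left(2+\frac{2(e^\eps-1)}\delta\right).
\end{equation}

\begin{theorem}\label{thm:finite}
Let $k\ge1$, $\eps>0$, $\delta\in(0,1)$, $\eta\in(0,1)$ and $A>k\rho(L/k)$. There is a random vector $X\in\R^k$ such that adding $X$ is $(\eps,\delta)$-differentially private for $k$ adaptive queries, and
\[
\Pr\left[\norm X_\infty>\frac1\eps\left(\frac A{1-\eta}+\frac t\eta\right)\right]\le
\begin{cases}e^{-t}&\text{for }0\le t<L,\\0&\text{for }t\ge L.\end{cases}
\]
Consequently,
\[
E^*\le\frac{\big(\sqrt{k\rho(L/k)}+1\big)^2}\eps
\qquad\text{and}\qquad
R^*\le\frac{\big(\sqrt{k\rho(L/k)}+\sqrt L\big)^2}\eps .
\]
\end{theorem}

For $\eps\le1$ and $\delta\in[e^{-k},1/2]$ we have $L=O(\log(1/\delta))=O(k)$, so $R^*=O(U)$. This answers the question of \cite{GKM21}, and does so for adaptive queries. The next result shows that the restriction on $\delta$ is needed: when $L/k\to\infty$, the error $R^*$ is about $L/\eps$.

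\begin{theorem}\label{thm:sure}
Let $k\to\infty$, with $\eps$ and $\delta>0$ in the range of Theorem~\ref{thm:main}. If $L=o(k)$, then $R^*=(\pi+o(1))\sigma\sqrt k$. If $L\to\infty$, then
\[
R^*\ge(1-o(1))\frac{k\rho(L/k)+L}\eps .
\]
\end{theorem}

Theorems~\ref{thm:finite} and~\ref{thm:sure} give the leading term of $R^*$ when $L/k$ tends to $0$ or to $\infty$. When $L=\Theta(k)$ they give $R^*$ only within a factor $2+o(1)$, and we do not know the exact constant there. We also do not study how fast our noise can be sampled.

The upper bounds are proved in Section~\ref{sec:upper}. If a noise density $p$ is invariant under sign changes, its privacy is controlled by the sums $\sum_i\pm\,\partial_i\log p$ with random signs. It is therefore enough that $\nabla\log p$ lie in the unit ball of a suitable norm, outside a small exceptional mass. Independent bounded noise meets this condition only on average. Our main tool turns the average bound into a pointwise one: we dilate the product density by a random multiple of the dual ball, and Pr\'ekopa's theorem shows that the multiple is small. What remains is a one-dimensional problem, solved by the differential equation $g'=\Lambda+h(g)$. In Section~\ref{sec:lower} the solutions of the same equation give tests that distinguish neighboring inputs of any accurate mechanism.

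Several ingredients come from earlier work. The dilation generalizes the $K$-norm mechanism of Hardt and Talwar \cite{HT10}, which in effect dilates a point. Bounding the derivative of a probability along a shift is the ``differential method'' used for randomized smoothing in \cite{YDH20}, and adaptive queries are handled by a martingale in \cite{DK22}. The constant $\pi$ comes from the classical fact that the $\cos^2$ density minimizes Fisher information on an interval \cite{Bic81}. Minimizing Fisher information has been proposed for privacy in \cite{FS19,AAC23}. Our tests are fingerprinting attacks \cite{BUV14,LT24}, combined with group privacy as in \cite{SU16}, after a reduction to additive noise of the kind used in \cite{BDKT12}. The closest sharp-constant results that we know concern mean squared error of additive noise under $\ell_2$-sensitivity \cite{DSZ21,WBP26}. The tangent-line step in Lemma~\ref{lem:clt} parallels the one in \cite{WBP26}.

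\subsection{Preliminaries}

We write $\xi$ for a uniform vector in $\{\pm1\}^k$, $\Gamma$ for a standard normal variable, and $\varphi,\Phi$ for its density and distribution function. A function on $\R^k$ is \emph{unconditional} if it is unchanged by sign changes of the coordinates.

\subsubsection{The Gaussian Mechanism}

By \cite{BW18}, $\sigma$ is determined by $\delta_G(\eps,1/\sigma)=\delta$, where
\begin{equation}\label{eq:gauss}
\delta_G(\eps,\mu)=\Phi\left(-\frac\eps\mu+\frac\mu2\right)-e^\eps\Phi\left(-\frac\eps\mu-\frac\mu2\right)=\int_0^\mu\varphi\left(\frac\eps v-\frac v2\right)\D v .
\end{equation}
The second equality follows by differentiating in $\mu$. We use this definition of $\sigma$ for $\eps=0$ as well. We write $\mu=1/\sigma$ and take $\delta_0=\min\{1/4,\delta_G(\eps_0,\sqrt2)\}$; note that $\delta_G(1,\sqrt2)=0.286\ldots$. Since $\delta_G$ decreases in $\eps$, we have $\mu\le\sqrt2$ throughout the range of Theorem~\ref{thm:main}.

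\subsubsection{The Function $\rho$}

The function $h$ is even and convex, $h'=\artanh$, and $h(u)=\sum_{j\ge1}u^{2j}/(2j(2j-1))$. We will use the elementary facts
\begin{equation}\label{eq:h}
h(u)\ge\frac{u^2}2,\qquad \artanh^2u\le\frac{u^2}{1-u^2},\qquad \log\cosh v=\max_{|u|\le1}\,(uv-h(u)),
\end{equation}
where the maximum is attained at $u=\tanh v$. The next lemma is proved in Appendix~\ref{sec:profiles}.

\begin{lemma}\label{lem:rho}
The function $\rho$ is nondecreasing, $\rho(c\alpha)\le c\rho(\alpha)$ for $c\ge1$, and $\rho(\alpha)\le\min\{1,\pi\sqrt{2\alpha}\}$. As $\alpha\to0$ we have $\rho(\alpha)\sim\pi\sqrt{2\alpha}$, and hence $\rho(\alpha)=\Theta(\sqrt\alpha)$ on $(0,1]$. Finally, $\rho(\alpha)=1$ if and only if $\alpha\ge\log2-\frac12$.
\end{lemma}

\subsubsection{Other Probability Facts}

\begin{fact}[Pr\'ekopa \cite{Pre73}]\label{fact:prekopa}
If $F(t,x)$ is log-concave in $(t,x)$, then $\int F(t,x)\D x$ is log-concave in $t$. In particular, a convolution of log-concave densities is log-concave.
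\end{fact}

\begin{fact}[Berry--Esseen; see {\cite[Chapter 3]{CGS11}}]\label{fact:be}
Let $S=\sum_iS_i$ be a sum of independent centered variables, with variance $v>0$, and let $\gamma=\sum_i\ex|S_i|^3$. For an absolute constant $C$, the distribution functions of $S$ and $\sqrt v\,\Gamma$ differ by at most $C\gamma/v^{3/2}$, and $|\ex\psi(S)-\ex\psi(\sqrt v\,\Gamma)|\le C\gamma/v$ for every $1$-Lipschitz $\psi$.
\end{fact}

\section{Dilation Mechanisms}\label{sec:upper}

In this section we construct the noise and prove the upper bounds.

\subsection{Privacy Guarantees}

Let $p$ be an unconditional, Lipschitz, compactly supported probability density on $\R^k$. For $a\in\R$ define
\[
\Psi_p(a)=\int\ex_\xi\big(\ip{\nabla p(x)}\xi-ap(x)\big)_+\D x .
\]
The following lemma reduces privacy to this first-order quantity, so no estimates of second derivatives are needed.

\begin{lemma}\label{lem:privacy}
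Let $a:[0,1]\to\R$ be continuous with $\int_0^1a=\eps$. Adding $X\sim p$ is $(\eps,\delta')$-differentially private for $k$ adaptive queries, where
\[
\delta'=\int_0^1\Psi_p(a(t))\exp\left(\int_t^1a\right)\D t .
\]
\end{lemma}

\begin{proof}
By conditioning on the analyst's coins, we may assume that the analyst is deterministic. Fix two neighboring databases. Given a transcript $y\in\R^k$ of answers, let $d_i(y)$ and $d_i(y)+\Delta_i(y)$ be the true values of the $i$th query on them. These depend only on $y_1,\dots,y_{i-1}$, and $|\Delta_i|\le1$. For $t\in[0,1]$ the map
\[
S_t(y)=y-d(y)-t\Delta(y)
\]
shifts each coordinate by a function of the earlier ones, so it is a bijection that preserves Lebesgue measure. The transcript has density $p\circ S_0$ on the first database and $p\circ S_1$ on the second.

Fix a measurable set $B$ and let $u(t)=\int_Bp(S_ty)\D y$. The function $t\mapsto p(S_ty)$ is Lipschitz, and $p$ is differentiable at $S_ty$ for almost every $(t,y)$. By Fubini's theorem $u$ is absolutely continuous, with $u'(t)=-\int_B\ip{\nabla p(S_ty)}{\Delta(y)}\D y$ almost everywhere. Substituting $x=S_ty$ gives
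\[
u'(t)-a(t)u(t)\le\int\big(\ip{\nabla p(x)}{b(x)}-a(t)p(x)\big)_+\D x,\qquad b(x)=-\Delta(S_t^{-1}x).
\]
Here $b_i(x)\in[-1,1]$ depends only on $x_1,\dots,x_{i-1}$. Replace $x$ by $\xi\circ x=(\xi_ix_i)_i$ and average over $\xi$. Since $p$ is unconditional, the right side equals
\[
\int\ex_\xi\Big(\sum_i\xi_i\,b_i(\xi\circ x)\,\partial_ip(x)-a(t)p(x)\Big)_+\D x .
\]
For fixed $x$, the factor $b_i(\xi\circ x)$ depends only on $\xi_1,\dots,\xi_{i-1}$. If $\psi$ is convex and $|b|\le1$, then $\ex\psi(w+\xi_ibv)\le\ex\psi(w+\xi_iv)$, and the latter is again convex in $w$. Applying this for $i=k,k-1,\dots,1$ replaces every $b_i$ by $1$. Hence $u'(t)\le a(t)u(t)+\Psi_p(a(t))$, which integrates to $u(1)\le e^\eps u(0)+\delta'$.
\end{proof}

We now define the noise distribution.

\begin{definition}
Let $f$ be an unconditional, log-concave, Lipschitz probability density supported in $[-R,R]^k$. Let $N$ be an unconditional norm, and $K$ the unit ball of its dual, so that $N(s)=\max_{y\in K}\ip sy$. Put
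\[
f_t(x)=\max_{y\in tK}f(x-y).
\]
For $0<T<\infty$, draw $(\tau,X)\in[0,T]\times\R^k$ with density proportional to $e^{-t}f_t(x)$. The density $p$ of $X$ is the \textbf{dilation} of $f$ with norm $N$ and cutoff $T$.
\end{definition}

Each $f_t$ is unconditional and has the Lipschitz constant of $f$, so Lemma~\ref{lem:privacy} applies to $p$. Also $X\in[-R,R]^k+\tau K$, and therefore
\begin{equation}\label{eq:support}
\norm X_\infty\le R+\tau\max_iN(e_i).
\end{equation}

\begin{lemma}\label{lem:dilation}
Suppose that $\int N(\nabla f)\D x\le1-\eta$ for some $\eta\in(0,1)$, and let $\beta=\eta/(e^{\eta T}-1)$. Then $\Pr[\tau>t]\le e^{-\eta t}$ for all $t\ge0$, and for all $a\in\R$,
\[
\Psi_p(a)\le(1+\beta)\sup_{N(s)\le1}\ex\big(\ip s\xi-a\big)_++\beta a_+ .
\]
\end{lemma}

\begin{proof}
Since $K$ is convex and $f$ is log-concave, $f_t(x)$ is log-concave in $(t,x)$. By Fact~\ref{fact:prekopa}, $V(t)=\int f_t$ is log-concave, and $V(0)=1$. Wherever $f$ is differentiable, $(f_t-f)/t\to N(\nabla f)$ as $t\downarrow0$. For $t\le1$ these quotients are uniformly bounded and vanish outside a fixed compact set. Hence $V'(0+)=\int N(\nabla f)\le1-\eta$. By log-concavity, $w(t)=e^{-t}V(t)$ satisfies
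\[
w(t+z)\le e^{-\eta z}w(t)\qquad(t,z\ge0).
\]
The density of $\tau$ is $w/W$ with $W=\int_0^Tw$, so the tail bound follows. We also get $W\ge w(T)\int_0^Te^{\eta z}\D z=w(T)/\beta$. Thus the function $r=e^{-T}f_T/W$ satisfies $\int r\le\beta$.

For $y\in K$ and $0\le z\le t$ we have $f_t(x+zy)\ge f_{t-z}(x)$. So for $0\le z\le T$,
\[
p(x+zy)\ge\frac{e^{-z}}W\int_0^{T-z}e^{-t}f_t(x)\D t,
\]
with equality at $z=0$. Differentiating at $z=0$ gives $\ip{\nabla p(x)}y\ge-p(x)-r(x)$ wherever $p$ is differentiable. As $K=-K$, this says that $\nabla p(x)=(p(x)+r(x))s(x)$ with $N(s(x))\le1$. Then
\[
\big(\ip{\nabla p}\xi-ap\big)_+\le(p+r)\big(\ip s\xi-a\big)_++a_+r,
\]
and it remains to average over $\xi$ and integrate over $x$.
\end{proof}

\subsection{Error Guarantees}

We apply Lemma~\ref{lem:dilation} with two choices of $f$ and $N$. The first uses the following density, which is constructed in Appendix~\ref{sec:profiles}.

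\begin{lemma}\label{lem:base}
For all $\Lambda,\gamma>0$ there is an even, log-concave, Lipschitz probability density $q$ on $\R$, supported in $[-J(\Lambda)-\gamma,J(\Lambda)+\gamma]$, with $\int_{\{q>0\}}q\log\cosh(q'/q)\le\Lambda$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Define an unconditional norm $N$ by
\begin{equation}\label{eq:norm}
\eps N(s)=\max\Big\{\ip sy:y\in[-1,1]^k,\ \sum_ih(y_i)\le L\Big\}=\inf_{\lambda>0}\frac{L+\sum_i\log\cosh(\lambda s_i)}\lambda .
\end{equation}
The second equality is Lagrange duality together with \eqref{eq:h}; the point $y=0$ is strictly feasible. Note that $N(e_i)\le1/\eps$.

By the definition of $\rho$, there are $\Lambda,\gamma>0$ with $(L+k\Lambda)(J(\Lambda)+\gamma)\le A$. Take $q$ from Lemma~\ref{lem:base} and set
\[
\lambda_0=\frac{L+k\Lambda}{(1-\eta)\eps},\qquad f(x)=\prod_{i=1}^k\lambda_0^{-1}q(x_i/\lambda_0).
\]
Then $f$ is supported in $[-R,R]^k$ with $R=A/((1-\eta)\eps)$. Taking $\lambda=\lambda_0$ in \eqref{eq:norm},
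\[
\int N(\nabla f)=\int_{\{f>0\}}f\,N(\nabla\log f)\le\frac{L+k\Lambda}{\eps\lambda_0}=1-\eta .
\]
Let $X$ be drawn from the dilation $p$ of $f$ with cutoff $T=L/\eta$. The stated tail bound follows from \eqref{eq:support}, Lemma~\ref{lem:dilation} and $\tau\le T$.

For privacy, let $N(s)\le1$ and $\eps'>\eps$. By \eqref{eq:norm} there is $\lambda>0$ with $L+\sum_i\log\cosh(\lambda s_i)\le\lambda\eps'$, and in particular $\lambda\ge L/\eps'$. Using $z_+\le e^{\lambda z}/(e\lambda)$ and $eL\ge e\log2>1$,
\[
\ex\big(\ip s\xi-\eps'\big)_+\le\frac{e^{-\lambda\eps'}\prod_i\cosh(\lambda s_i)}{e\lambda}\le\frac{e^{-L}}{e\lambda}\le\eps'e^{-L}.
\]
Let $\eps'\downarrow\eps$. Since $\beta\le1/(e^L-1)$, Lemma~\ref{lem:dilation} gives
\[
\Psi_p(\eps)\le\eps\big((1+\beta)e^{-L}+\beta\big)\le\frac{2\eps}{e^L-1}.
\]
Lemma~\ref{lem:privacy} with $a\equiv\eps$ now gives $(\eps,\delta')$-privacy with $\delta'\le2(e^\eps-1)/(e^L-1)\le\delta$.

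The tail bound implies $\eps\,\ex\norm X_\infty\le A/(1-\eta)+1/\eta$, and $\eps\norm X_\infty\le A/(1-\eta)+L/\eta$ almost surely. To finish, use $\min_\eta\big(\frac A{1-\eta}+\frac c\eta\big)=(\sqrt A+\sqrt c)^2$ and let $A\downarrow k\rho(L/k)$.
\end{proof}

The exponential moment bound above loses a constant factor when $\eps\sigma$ stays bounded. In that case we use a norm that forces $\ip s\xi$ to be nearly Gaussian.

\begin{lemma}\label{lem:gaussupper}
Let $k\to\infty$ with $\mu\le\sqrt2$ and $\eps\sigma$ bounded. There is noise $X$ that is $(\eps,\delta)$-differentially private for $k$ adaptive queries and satisfies $\norm X_\infty\le(\pi+o(1))\sigma\sqrt k$ almost surely.
\end{lemma}

\begin{proof}
Put $\kappa=k^{-1/20}$, $\nu=(1-\sqrt\kappa)\mu$ and $N(s)=\max\{\norm s_2,\norm s_\infty/\kappa\}/\nu$. Let $f$ be the product of $k$ copies of the density $R^{-1}\cos^2(\pi x/2R)$ on $[-R,R]$. Under $f$, the coordinates $s_i=-(\pi/R)\tan(\pi x_i/2R)$ of $s=\nabla\log f$ satisfy $\ex s_i^2=\pi^2/R^2$ and $\ex|s_i|^{5/2}=O(R^{-5/2})$. Therefore
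\[
\int N(\nabla f)\le\frac{\ex\norm s_2+\ex\norm s_{5/2}/\kappa}\nu\le\frac{\pi\sqrt k+O(k^{9/20})}{R\nu},
\]
which is at most $1-\kappa$ for some $R=(\pi+o(1))\sigma\sqrt k$. Dilate $f$ with cutoff $T=1/\kappa$ and take $\eta=\kappa$, so that $\beta\le\kappa$. By \eqref{eq:support}, $\norm X_\infty\le R+k^{1/10}/\nu$, which is the required error.

If $N(s)\le1$, then $\norm s_2\le\nu$ and $\norm s_\infty\le\kappa\nu$. Fact~\ref{fact:be} gives $\ex(\ip s\xi-a)_+\le\ex(\nu\Gamma-a)_++O(\kappa\nu)$. Choose $a(t)=\eps+\nu^2(\frac12-t)$. Our hypotheses give $|a(t)|=O(\mu)$, so by Lemma~\ref{lem:dilation},
\[
\Psi_p(a(t))\le\ex(\nu\Gamma-a(t))_++O(\kappa\mu).
\]
The function $u(t)=\Phi(-a(t)/\nu)$ solves $u'=\nu\varphi(a/\nu)=au+\ex(\nu\Gamma-a)_+$. Hence
\[
\int_0^1\ex(\nu\Gamma-a(t))_+\exp\left(\int_t^1a\right)\D t=u(1)-e^\eps u(0)=\delta_G(\eps,\nu).
\]
By Lemma~\ref{lem:privacy}, the mechanism is $(\eps,\delta_G(\eps,\nu)+O(\kappa\mu))$-private. The integrand in \eqref{eq:gauss} is bounded below on $[\nu,\mu]$, so $\delta-\delta_G(\eps,\nu)=\Omega(\sqrt\kappa\,\mu)$. For large $k$ this exceeds the term $O(\kappa\mu)$.
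\end{proof}

\section{Matching Lower Bounds}\label{sec:lower}

\subsection{Reduction to Additive Noise}

In this subsection a database is a matrix $D\in\{0,1\}^{n\times k}$ with rows $D_j$, and neighboring databases differ in one row. A private mechanism $\M$ on $\R^k$ yields the private mechanism $D\mapsto\M(\sum_jD_j)$ for every $n$, so the next lemma applies to it.

\begin{lemma}\label{lem:reduction}
Fix $k$, $\eps$ and $\delta$. Suppose that for infinitely many $n$ there is an $(\eps,\delta)$-differentially private $\M_n$ with $\ex\norm{\M_n(D)-\sum_jD_j}_\infty\le E$ for all $D$. Then there is a random vector $Z\in\R^k$ with $\ex\norm Z_\infty\le E$ such that
\begin{equation}\label{eq:shift}
\ex w(Z+m\Delta)\le e^{m\eps}\,\ex w(Z)+\delta\,\frac{e^{m\eps}-1}{e^\eps-1}
\end{equation}
for all $\Delta\in\{\pm1\}^k$, integers $m\ge1$ and measurable $w:\R^k\to[0,1]$. If the errors of the $\M_n$ are at most $E$ almost surely, then so is $\norm Z_\infty$.
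\end{lemma}

\begin{proof}
Let $D$ be uniform and $Z_n=\M_n(D)-\sum_jD_j$. Fix $\Delta$, and let $v=(\mathbf 1-\Delta)/2\in\{0,1\}^k$. Changing a row from $v$ to $\mathbf 1-v$ adds $\Delta$ to the column sums. Conditioning on the other rows and applying privacy gives, for every $j$,
\[
\ex[w(Z_n+\Delta)\mid D_j=\mathbf 1-v]\le e^\eps\,\ex[w(Z_n)\mid D_j=v]+\delta .
\]
For any random variable $Y\in[0,1]$, independence of the rows gives $\sum_j\operatorname{Var}(\ex[Y\mid D_j])\le\operatorname{Var}Y\le1$. So conditioning on a given value of $D_j$ changes $\ex Y$ by at most $\sqrt{2^k/n}$ on average over $j$. Averaging the display over $j$ yields
\[
\ex w(Z_n+\Delta)\le e^\eps\,\ex w(Z_n)+\delta+(1+e^\eps)\sqrt{2^k/n}.
\]
The $Z_n$ are tight. Let $Z$ be a weak limit of a subsequence; it inherits the error bounds. It satisfies \eqref{eq:shift} for $m=1$ and continuous $w$, and hence for measurable $w$ by approximation. Iterating gives general $m$.
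\end{proof}

We will apply \eqref{eq:shift} to tests $w(\cdot,\Delta)$ that depend on $\Delta$, and then average over a uniform $\Delta\in\{\pm1\}^k$ independent of $Z$.

\subsection{The Large Deviation Regime}

Let $G_\Lambda:[-1,1]\to[-1,1]$ be the odd increasing bijection defined by
\begin{equation}\label{eq:G}
\int_0^{G_\Lambda(x)}\frac{\mathrm du}{\Lambda+h(u)}=J(\Lambda)\,x,\qquad\text{so that}\qquad G_\Lambda'=J(\Lambda)\big(\Lambda+h(G_\Lambda)\big).
\end{equation}
It depends continuously on $\Lambda$. We prove the following estimates in Appendix~\ref{sec:profiles}.

\begin{lemma}\label{lem:G}
For $|x|<1$,
\[
|G_\Lambda(x)|\le|x|,\qquad G_\Lambda'(x)\le\frac{\Lambda J(\Lambda)}{(1-|x|)^2},\qquad|G_\Lambda''(x)|\le\frac{2G_\Lambda'(x)}{1-|x|}.
\]
\end{lemma}

\begin{lemma}\label{lem:ld}
Fix $\theta\in(0,1/10)$. Let $k\to\infty$ and $L\to\infty$ with $\eps\le\eps_0$, where $L=\infty$ is allowed. If $Z$ satisfies \eqref{eq:shift}, then
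\[
\Pr\big[\norm Z_\infty\le(1-4\theta)\,k\rho(L/k)/\eps\big]\to0 .
\]
\end{lemma}

\begin{proof}
Constants in $O(\cdot)$ may depend on $\theta$ and $\eps_0$. Put $\ell=\min\{L,k\}$, $\alpha=\ell/k$ and $\rho=\rho(\alpha)$. By Lemma~\ref{lem:rho}, $\rho=\rho(L/k)$ and $k\rho^2=\Theta(\ell)$. Set
\[
R=(1-3\theta)k\rho/\eps,\qquad m=\lceil\sqrt\ell/\eps\rceil,\qquad\bar\eps=m\eps=\sqrt\ell+O(1),\qquad b=m/R=O(k^{-1/2}).
\]
It suffices to show that $Z/R$ lies in $C=[-1+\theta,1-\theta]^k$ with probability $o(1)$.

\emph{Step 1: a profile for each point.} The function $\Lambda J(\Lambda)$ increases continuously from $0$ to $1$. Choose $\Lambda_0$ with $\Lambda_0J(\Lambda_0)=(1-\theta)\rho$. We claim that for each $x\in C$ there is $\Lambda\in(0,\Lambda_0]$ with
\begin{equation}\label{eq:select}
\sum_ih(G_\Lambda(x_i))\le(1-\theta)\ell\qquad\text{and}\qquad\sum_iG_\Lambda'(x_i)\ge(1-\theta)k\rho .
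\end{equation}
If the first inequality holds at $\Lambda_0$, take $\Lambda=\Lambda_0$, since $G'_{\Lambda_0}\ge\Lambda_0J(\Lambda_0)$. Otherwise, the first sum is continuous in $\Lambda$ and tends to $0$ as $\Lambda\to0$ by Lemma~\ref{lem:G}, so it equals $(1-\theta)\ell$ for some $\Lambda<\Lambda_0$. By \eqref{eq:G}, the second sum is then $kJ(\Lambda)(\Lambda+(1-\theta)\alpha)\ge(1-\theta)k\rho$.

\emph{Step 2: boundedly many profiles suffice.} Let $I=[-1+\theta/2,1-\theta/2]$. By Lemma~\ref{lem:G}, for $\Lambda\le\Lambda_0$ the function $G_\Lambda/\rho$ and its first two derivatives are bounded by $16/\theta^3$ on $I$. The set of all functions with these bounds is totally bounded in $C^1(I)$. So for each $\gamma>0$ there is a set $\mathcal G\subseteq\{G_\Lambda:\Lambda\le\Lambda_0\}$, of size bounded in terms of $\theta$ and $\gamma$ only, such that each of these $G_\Lambda$ is within $\gamma\rho$ of some $G\in\mathcal G$ on $I$, in both value and derivative.

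For $x\in C$ and $G\in\mathcal G$, and $k$ large enough that $b\le\theta/2$, define
\[
a_i=\frac{G(x_i+b)-G(x_i-b)}2\ge0,\qquad c_i=\frac{G(x_i+b)+G(x_i-b)}{2(1+a_i)} .
\]
These are chosen so that
\begin{equation}\label{eq:factor}
1+\Delta_iG(x_i+b\Delta_i)=(1+a_i)(1+\Delta_ic_i)\qquad\text{for }\Delta_i=\pm1 .
\end{equation}
Call $x\in C$ \emph{exposed by $G$} if
\[
\sum_ih(c_i)\le(1-\theta/2)\ell\qquad\text{and}\qquad\sum_i\log(1+a_i)\ge(1+\theta)\bar\eps .
\]
We claim that if $\gamma$ is small enough in terms of $\theta$, and $k$ is large, then every $x\in C$ is exposed by some $G\in\mathcal G$. Take $\Lambda$ from \eqref{eq:select} and $G$ close to $G_\Lambda$. Then $|c_i-G_\Lambda(x_i)|=O((\gamma+b)\rho)$. Both numbers have absolute value at most $\min\{1-\theta/2,4\rho/\theta^2\}$, and on that range $|h'|=O(\rho)$ by \eqref{eq:h}. So
\[
\sum_ih(c_i)\le(1-\theta)\ell+O((\gamma+b)k\rho^2)\le(1-\theta/2)\ell .
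\]
By Taylor's theorem, $\log(1+a_i)\ge b\big(G_\Lambda'(x_i)-\gamma\rho-O(b\rho)\big)$. So
\[
\sum_i\log(1+a_i)\ge(1-2\theta)bk\rho=\frac{1-2\theta}{1-3\theta}\,\bar\eps\ge(1+\theta)\bar\eps .
\]
This proves the claim. Fix such a $\gamma$.

\emph{Step 3: exposed points are rare.} Fix $G\in\mathcal G$, extend it by $0$ outside $[-1,1]$, and use the test
\[
w(z,\Delta)=\min\Big\{1,\ e^{-\ell}\prod_i\big(1+\Delta_iG(z_i/R)\big)\Big\}.
\]
For every $z$ we have $\ex_\Delta w(z,\Delta)\le e^{-\ell}$. By \eqref{eq:L}, $\delta/(e^\eps-1)\le4e^{-\ell}$ once $L\ge\log4$. Hence \eqref{eq:shift} gives
\begin{equation}\label{eq:null}
\ex w(Z+m\Delta,\Delta)\le5e^{\bar\eps-\ell}.
\end{equation}

Now suppose that $z/R$ is exposed by $G$, and let $Q(\Delta)=\prod_i(1+\Delta_ic_i)$. By \eqref{eq:factor},
\[
w(z+m\Delta,\Delta)\ge\min\{1,e^{(1+\theta)\bar\eps-\ell}Q(\Delta)\}.
\]
Under the probability measure $2^{-k}Q(\Delta)$, the signs are independent with means $c_i$. So $\log Q$ has mean $\sum_ih(c_i)\le(1-\theta/2)\ell$ and variance $\sum_i(1-c_i^2)\artanh^2c_i\le\sum_ic_i^2\le2\ell$. By Chebyshev's inequality, with probability at least $1/2$ under this measure,
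\[
\log Q\le(1-\theta/2)\ell+2\sqrt\ell\le\ell-(1+\theta)\bar\eps
\]
when $\ell$ is large. On this event the minimum above equals its second argument. Thus, for uniform $\Delta$, we have $\ex_\Delta w(z+m\Delta,\Delta)\ge\frac12e^{(1+\theta)\bar\eps-\ell}$. Comparing with \eqref{eq:null}, the probability that $Z/R$ is exposed by $G$ is at most $10e^{-\theta\bar\eps}$. A union bound gives $\Pr[Z/R\in C]\le10|\mathcal G|e^{-\theta\sqrt\ell}\to0$.
\end{proof}

\subsection{The Gaussian Regime}

We first treat privacy parameters that converge to a nondegenerate limit.

\begin{lemma}\label{lem:clt}
Let $Y_k\in\R^k$ satisfy $\ex w(Y_k+\Delta)\le e^{\eps_k}\ex w(Y_k)+\delta_k$ for all $\Delta\in\{\pm1\}^k$ and measurable $w:\R^k\to[0,1]$. Suppose that $\eps_k\to\eps'\ge0$ and $\delta_k\to\delta'\in(0,1/4]$, and that $\sigma'=\sigma(\eps',\delta')\ge1/\sqrt2$. Then $\ex\norm{Y_k}_\infty\ge(\pi-o(1))\sigma'\sqrt k$.
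\end{lemma}

\begin{proof}
Let $s(y)=\norm y_\infty/(\pi\sqrt k)$. Let $H(s)=\delta_G(\eps',1/s)$, with $H(0)=1$. This function is continuous and decreases to $0$. We first show that
\begin{equation}\label{eq:average}
\limsup_{k\to\infty}\ex H(s(Y_k))\le\delta' .
\end{equation}
Fix $\theta\in(0,1/2)$; constants in $O(\cdot)$ may depend on $\theta$ and $\eps'$. Our test uses a uniform $\omega\in[0,1]$ and an independent standard normal $\Gamma$. Let $r=r(y)$ be the least element of $\theta(\mathbb Z+\omega)$ that is at least $s(y)+\theta$. If $r>1/\theta$, the test rejects. Otherwise put
\[
v_i(y)=\tan\frac{y_i}{2r\sqrt k},\qquad\zeta(y)=\sqrt{\norm{v(y)}_2^2+\theta^2k},\qquad W(y,\Delta)=\frac{\ip{v(y)}\Delta+\theta\sqrt k\,\Gamma}{\zeta(y)},
\]
and $\nu=\sqrt{1-\theta^2}/r$. The test accepts if $W(y,\Delta)>\eps'/\nu+\nu/2$. Let $w(y,\Delta)$ be its acceptance probability over $\omega$ and $\Gamma$.

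Fix $y$ and $\omega$ with $r\le1/\theta$. The arguments of the tangents are at most $\frac\pi2(1-\theta^2)$ in absolute value, so $v_i=O(1)$ and $\zeta=\Theta(\sqrt k)$. By Fact~\ref{fact:be}, with $\Gamma$ split into $k$ independent pieces, the distribution function of $W(y,\Delta)$ is within $O(k^{-1/2})$ of $\Phi$. So the test accepts $(y,\Delta)$ with probability $\Phi(-\eps'/\nu-\nu/2)+O(k^{-1/2})$.

Next move $y$ to $y+\Delta$ while holding $r$ fixed. Then
\[
v_i(y+\Delta)=v_i(y)+\Delta_i\,\frac{1+v_i(y)^2}{2r\sqrt k}+O(1/k),
\]
and in particular $\zeta(y+\Delta)=\zeta(y)+O(1)$. Writing $\zeta=\zeta(y)$, we get
\[
\frac{\zeta(y+\Delta)}\zeta\,W(y+\Delta,\Delta)=W(y,\Delta)+\frac{(1-\theta^2)k+\zeta^2}{2r\sqrt k\,\zeta}+O(k^{-1/2}).
\]
The fraction on the right is at least $\nu$, by the AM--GM inequality. So with $r$ held fixed, the test accepts $(y+\Delta,\Delta)$ with probability at least $\Phi(-\eps'/\nu+\nu/2)-O(k^{-1/2})$. For each $\Delta$, the probability over $\omega$ that $r(y+\Delta)\ne r(y)$ is at most $1/(\pi\theta\sqrt k)$. By \eqref{eq:gauss} we conclude that, uniformly in $y$,
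\[
\ex_\Delta\big[w(y+\Delta,\Delta)-e^{\eps'}w(y,\Delta)\big]\ge\ex_\omega\Big[\mathbf 1\{r\le1/\theta\}\,H\big(r/\sqrt{1-\theta^2}\big)\Big]-O(k^{-1/2}).
\]
If $r\le1/\theta$ then $r/\sqrt{1-\theta^2}\le s(y)+3\theta$, and otherwise $s(y)\ge1/\theta-2\theta$. Since $H$ is uniformly continuous and tends to $0$, the expectation on the right is at least $H(s(y))$ minus a term that tends to $0$ with $\theta$, uniformly in $y$ and $k$. At $y=Y_k$, the left side has expectation at most $\delta'+o(1)$. This proves \eqref{eq:average}.

It remains to show that $H$ lies above its tangent line at $\sigma'$. By \eqref{eq:gauss},
\[
H'(s)=-s^{-2}\varphi\Big(\eps's-\frac1{2s}\Big),\qquad\frac{\mathrm d}{\mathrm ds}\log(-H'(s))=\frac{\frac14-2s^2-\eps'^2s^4}{s^3}.
\]
So $H$ is concave on $[0,s_0]$ and convex on $[s_0,\infty)$, for some $s_0\le1/\sqrt8<\sigma'$. The tangent line lies below $H$ on $[s_0,\infty)$ by convexity. Its value at $0$ is at most $\delta'+\varphi(0)/\sigma'\le\frac14+\frac1{\sqrt\pi}<H(0)$, so by concavity it also lies below $H$ on $[0,s_0]$. Now \eqref{eq:average} gives $H'(\sigma')(\ex s(Y_k)-\sigma')\le o(1)$. Since $H'(\sigma')<0$, the lemma follows.
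\end{proof}

Group privacy extends this to parameters that tend to zero. Put $\psi(t)=\int_0^1\varphi(t/v)\D v$, and note that \eqref{eq:gauss} can be written as
\begin{equation}\label{eq:rescaled}
\delta=\mu\int_0^1\varphi\left(\frac{\eps\sigma}v-\frac{\mu v}2\right)\D v .
\end{equation}

\begin{lemma}\label{lem:gausslower}
Let $k\to\infty$ with $\delta\le1/4$, $\mu\le\sqrt2$ and $\eps\sigma$ bounded. If $Z$ satisfies \eqref{eq:shift}, then $\ex\norm Z_\infty\ge(\pi-o(1))\sigma\sqrt k$.
\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that $\eps\sigma\to t$ and that $\mu$ converges. If its limit is positive, apply Lemma~\ref{lem:clt} to $Z$. Suppose instead that $\mu\to0$. Then $\sigma\delta\to\psi(t)$ by \eqref{eq:rescaled}. Fix $\theta,\kappa>0$ and put $m=\lceil\kappa\sigma\rceil$. By \eqref{eq:shift}, $Z/m$ satisfies the inequality in Lemma~\ref{lem:clt} with
\[
\eps_k=m\eps\to\eps':=\kappa t,\qquad\delta_k=m\delta e^{m\eps}\to\delta':=\kappa\psi(t)e^{\kappa t}.
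\]
As $\kappa\to0$ we have $\delta'/\kappa\to\psi(t)$, whereas
\[
\frac{\delta_G(\kappa t,(1+\theta)\kappa)}\kappa\to\int_0^{1+\theta}\varphi(t/v)\D v>\psi(t).
\]
So for small enough $\kappa$ we have $\delta'\le1/4$ and $\sigma(\eps',\delta')\ge1/((1+\theta)\kappa)\ge1/\sqrt2$. Lemma~\ref{lem:clt} then gives $\ex\norm Z_\infty\ge(\pi-o(1))\sigma\sqrt k/(1+\theta)$, and $\theta$ was arbitrary.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:sure} follow by combining the bounds in the two regimes. The details are in Appendix~\ref{sec:deferred}.

\appendix

\section{Deferred Proofs}\label{sec:deferred}

\subsection{Proof of Theorem~\ref{thm:main}}

We first compare $L$ with $t=\eps\sigma$, for $\delta>0$. The integrand in \eqref{eq:rescaled} equals $\varphi(t/v)\exp(\eps/2-\mu^2v^2/8)$. Since $\eps\le\eps_0$ and $\mu\le\sqrt2$, we get $\delta=\Theta(\mu\psi(t))$, and so
\[
e^L=\Theta(1+\eps/\delta)=\Theta(1+t/\psi(t)).
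\]
For each $\theta\in(0,1)$ we have $\theta\,\varphi(t/(1-\theta))\le\psi(t)\le\varphi(t)$. Hence $L$ is bounded if and only if $t$ is bounded, and
\begin{equation}\label{eq:Lt}
L\sim\log(\eps/\delta)\sim t^2/2\qquad\text{as }t\to\infty .
\end{equation}

To prove the uniform statement, it is enough to show that every sequence of parameters with $k\to\infty$ has a subsequence along which the formula holds. So we may assume that one of the following cases applies. In each, the lower bound is transferred from $Z$ to arbitrary mechanisms by Lemma~\ref{lem:reduction}.
\begin{itemize}
\item $t$ is bounded. Lemmas~\ref{lem:gaussupper} and~\ref{lem:gausslower} give $E^*\sim R^*\sim\pi\sigma\sqrt k$. By Lemma~\ref{lem:rho}, $\frac k\eps\rho(t^2/2k)\sim\pi\sigma\sqrt k$ as well.
\item $\delta>0$ and $t\to\infty$. Then $L\to\infty$ and $k\rho(L/k)\to\infty$. Theorem~\ref{thm:finite} and Lemma~\ref{lem:ld} give $E^*\sim k\rho(L/k)/\eps$. By \eqref{eq:Lt} and Lemma~\ref{lem:rho}, $\rho(L/k)\sim\rho(t^2/2k)$.
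\item $\delta=0$. Lemma~\ref{lem:ld} gives $E^*\ge(1-o(1))k/\eps$. For the upper bound, use noise with density proportional to $e^{-\eps\norm x_\infty}$, as in \cite{HT10,SU16}. The transcript densities $p\circ S_0$ and $p\circ S_1$ from the proof of Lemma~\ref{lem:privacy} differ by a factor of at most $e^\eps$. The variable $\eps\norm X_\infty$ has the Gamma distribution with shape $k$, so $\ex\norm X_\infty=k/\eps$.
\end{itemize}
The two special cases in the theorem follow from \eqref{eq:Lt} and Lemma~\ref{lem:rho}. \qed

\subsection{Proof of Theorem~\ref{thm:sure}}

Suppose that $L=o(k)$. Again we pass to subsequences. The case of bounded $L$ was settled above. If $L\to\infty$, then $k\rho(L/k)\sim\pi\sqrt{2kL}$, which is much larger than $L$. Theorem~\ref{thm:finite} then gives $R^*\le(1+o(1))k\rho(L/k)/\eps\sim\pi\sigma\sqrt k$, and Theorem~\ref{thm:main} gives the matching lower bound.

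For the second statement, let $L\to\infty$. Take a mechanism whose error is at most $R$ almost surely, and let $Z$ be given by Lemma~\ref{lem:reduction}. Fix $\theta\in(0,1/10)$ and put $r=(1-4\theta)k\rho(L/k)/\eps$. By Lemma~\ref{lem:ld}, $\Pr[\norm Z_\infty>r]\ge1/2$ for large $k$. So there are a coordinate $i$ and a sign $\chi$ with $\Pr[\chi Z_i>r]\ge1/(4k)$, and in particular $R\ge r$.

Let $m=\lfloor(L-\log(17k))/\eps\rfloor$. If $m\ge1$, apply \eqref{eq:shift} with $\Delta_i=\chi$ and $w(z)=\mathbf 1\{\chi z_i>r+m\}$. This gives
\[
\frac1{4k}\le e^{m\eps}\Pr[\chi Z_i>r+m]+4e^{m\eps-L}\le e^{m\eps}\Pr[\chi Z_i>r+m]+\frac4{17k},
\]
so the last probability is positive. Thus $R\ge r+m$ whether or not $m\ge1$, and
\[
\eps R\ge(1-4\theta)k\rho(L/k)+L-\log(17k)-\eps_0 .
\]
The last two terms are negligible, because $k\rho(L/k)=\Omega(\sqrt k)$. As $\theta$ was arbitrary, the theorem follows. \qed

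\section{The One-Dimensional Problem}\label{sec:profiles}

\begin{proof}[Proof of Lemma~\ref{lem:rho}]
Monotonicity and the inequality $\rho(c\alpha)\le c\rho(\alpha)$ are immediate from the definition. Let $\alpha_*=\int_0^1h=\log2-\frac12$. As $\Lambda\to\infty$,
\[
(\Lambda+\alpha)J(\Lambda)=1+\frac{\alpha-\alpha_*}\Lambda+O(\Lambda^{-2}).
\]
So $\rho\le1$, and $\rho(\alpha)<1$ for $\alpha<\alpha_*$. By Jensen's inequality $J(\Lambda)\ge1/(\Lambda+\alpha_*)$, so $\rho(\alpha)=1$ for $\alpha\ge\alpha_*$.

From $h(u)\ge u^2/2$ we get $J(\Lambda)\le\pi/\sqrt{2\Lambda}$. Taking $\Lambda=\alpha$ gives $\rho(\alpha)\le\pi\sqrt{2\alpha}$. For the reverse bound, fix $\theta\in(0,1)$ and let $c=2h(\theta)/\theta^2\ge1$, so that $h(u)\le cu^2/2$ on $[0,\theta]$. If $\Lambda\le\theta^4$, then
\[
(\Lambda+\alpha)J(\Lambda)\ge2\sqrt{\Lambda\alpha}\int_0^\theta\frac{\mathrm du}{\Lambda+cu^2/2}\ge2\sqrt{\frac{2\alpha}c}\,\arctan\frac1{\sqrt2\,\theta}.
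\]
If $\Lambda>\theta^4$, then $(\Lambda+\alpha)J(\Lambda)\ge\Lambda/(\Lambda+1)\ge\theta^4/2$, which exceeds $\pi\sqrt{2\alpha}$ for small $\alpha$. Let $\alpha\to0$ and then $\theta\to0$, so that $c\to1$. This gives $\rho(\alpha)\sim\pi\sqrt{2\alpha}$.
\end{proof}

For the remaining proofs, fix $\Lambda$, write $J=J(\Lambda)$, and let $g(x)=G_\Lambda(x/J)$ on $[-J,J]$. Then $g'=\Lambda+h(g)$ and $g(\pm J)=\pm1$. The even function $\phi=\log g'$ satisfies, on $(-J,J)$,
\begin{equation}\label{eq:phi}
\phi'=\artanh g,\qquad\phi''=\frac{\Lambda+h(g)}{1-g^2}\ge\frac{g^2}{2(1-g^2)}\ge\frac{(\phi')^2}2,
\end{equation}
where we used \eqref{eq:h}.

\begin{proof}[Proof of Lemma~\ref{lem:base}]
Let $q_0$ be the probability density proportional to $e^{-\phi}$ on $[-J,J]$. It is even and bounded, and it is log-concave by \eqref{eq:phi}. Since $-q_0'/q_0=\artanh g$, equation \eqref{eq:h} gives $\log\cosh(q_0'/q_0)=g\artanh g-h(g)$. Integrating by parts,
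\[
\int_{-J}^Jq_0\log\cosh(q_0'/q_0)=\int_{-J}^J\big(-gq_0'-h(g)q_0\big)=-2q_0(J)+\int_{-J}^J\big(g'-h(g)\big)q_0=\Lambda-2q_0(J).
\]
Let $m_0$ be the measure with density $q_0\log\cosh(q_0'/q_0)$ on $(-J,J)$ and with an atom of mass $q_0(J)$ at each of $\pm J$. Its total mass is $\Lambda$. The distributional derivative $Dq_0$ has density $q_0'$ on $(-J,J)$ and atoms $\pm q_0(J)$ at $\mp J$. So by \eqref{eq:h}, for every constant $u\in[-1,1]$,
\[
u\,Dq_0-h(u)q_0\D x\le m_0
\]
as measures.

Let $q$ be the convolution of $q_0$ with the uniform density on $[-\gamma,\gamma]$. It is even, log-concave and Lipschitz, and has the required support. For all $x$ outside a fixed null set, the last inequality gives
\[
uq'(x)-h(u)q(x)\le\frac{m_0([x-\gamma,x+\gamma])}{2\gamma}\qquad\text{for all }|u|\le1 .
\]
Where $q(x)>0$, the maximum of the left side over $u$ is $q\log\cosh(q'/q)$. The right side integrates to $\Lambda$.
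\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:G}]
By \eqref{eq:G}, $G_\Lambda'$ increases on $[0,1]$. Since $G_\Lambda(0)=0$ and $G_\Lambda(1)=1$, convexity gives $|G_\Lambda(x)|\le|x|$. By \eqref{eq:phi},
\[
(e^{-\phi/2})''=\big((\phi')^2/4-\phi''/2\big)e^{-\phi/2}\le0 .
\]
So $F=(G_\Lambda')^{-1/2}$ is positive, even and concave on $[-1,1]$. Any such function satisfies $F(x)\ge(1-|x|)F(0)$ and $|F'(x)|\le F(x)/(1-|x|)$. Since $G_\Lambda'(0)=\Lambda J$ and $G_\Lambda''/G_\Lambda'=-2F'/F$, these are the two remaining bounds.
\end{proof}

\end{document}
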